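\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Topologically slice bipolar knots of large 4-genus]{Topologically slice bipolar knots that have arbitrarily large smooth 4-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^2}

\begin{document}

\begin{abstract}
We show that the smooth 4-genus is unbounded on every term of the bipolar filtration of topologically slice knots. In fact, every non-negative integer is the smooth 4-genus of a knot which has Alexander polynomial one and is $n$-bipolar for all $n$. Moreover, for each $g$ there is an infinite sequence of such knots all of whose non-trivial linear combinations have stable 4-genus at least $g$.
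\end{abstract}

\maketitle

\section{Introduction}

The {\it smooth 4-genus} $g_4(K)$ of a knot $K$ in $S^3$ is the least genus of a smooth oriented surface in $B^4$ bounded by $K$. Let $\T$ be the group of smooth concordance classes of topologically slice knots. Cochran, Harvey and Horn \cite{CHH} introduced the {\it bipolar filtration}
$$
\T \supset \T_0 \supset \T_1 \supset \cdots \supset \T_\infty := \bigcap_{n \geq 0} \T_n .
$$
A knot in $\T_n$ bounds null-homologous disks both in a positive definite and in a negative definite 4-manifold, subject to a condition on fundamental groups which becomes stronger as $n$ grows. Each quotient $\T_n/\T_{n+1}$ has infinite rank \cite{cochran-horn, kim-kim-kim, cha-kim}, but this says nothing about how large the 4-genus can be. The purpose of this paper is to answer the following question: is $g_4$ unbounded on $\T_n$?

The usual lower bounds do not help, since signatures vanish on $\T$, and $\tau$, $\nu^+$ and $\Upsilon$ vanish on $\T_0$ (see \cite{CHH, cha-kim}). The closest earlier result is due to Cha, Miller and Powell \cite{CMP}, who took up the genus problem for bipolar knots and constructed 2-bipolar knots of arbitrarily large 4-genus. Their invariants bound the topological 4-genus, so they cannot be applied to $\T$. To our knowledge, the question above has been open even for $n=0$. We answer it for all $n$ at once. Below, $-K$ is the concordance inverse of $K$, and sums of knots are connected sums.

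\begin{thm}
\label{thm1}
For any $g \in \Z_{>0}$, there exist knots $K_1, K_2, \ldots$ in $\T_\infty$ with Alexander polynomial one such that
$$
g_4(a_1K_1 + \cdots + a_mK_m) \geq g\,(|a_1| + \cdots + |a_m|)
$$
for all $m$ and all integers $a_1, \ldots, a_m$.
\end{thm}

The right-hand side is homogeneous, so the same inequality holds for the stable 4-genus $\lim_{k \to \infty} g_4(kK)/k$ of \cite{livingston}.

The plan of the proof comes from Sato \cite{sato}, who constructed topologically slice knots that bound no null-homologous disk in any definite 4-manifold. Write $J_{r,1}$ for the $(r,1)$-cable of $J$. Sato's idea is that this cabling preserves topological sliceness but affects two invariants, $V_0$ and $\tau$, differently, and that subadditivity carries the difference over to knots of the form $K - J_{r,1}$. Both of his invariants vanish on our knots. We replace them with subadditive invariants $\theta_1, \theta_2, \ldots$ derived from Furuta's 10/8-theorem. The invariant $\theta_i$ can be large on $(2^i,1)$-cables, while it is uniformly bounded on $(2^j,1)$-cables for $j>i$.

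The main new ingredient is a supply of companion knots in $\T_\infty$. In this paper, a {\it Brunnian link} is an oriented link $L = U \cup A \cup B$ whose 2-component sublinks are all trivial. The $(+1)$-surgery on $A$ together with the $(-1)$-surgery on $B$ yields $S^3$, and we denote the image of $U$ by $K(L)$. A {\it fusion} of $L$ is a knot obtained from $L$ by surgery along two disjoint oriented bands.

\begin{prop}
\label{prop1}
Every knot with Arf invariant zero is a fusion of a Brunnian link $L$ such that $K(L)$ has Alexander polynomial one.
\end{prop}

We will see that such a knot $K(L)$ always lies in $\T_\infty$, and that it inherits a 10/8-obstruction from the fusion when the latter is a suitable torus knot.

The way in which we use gauge theory is well established. Genus bounds from spin branched covers go back to Kotschick--Mati\'c \cite{kotschick-matic} and Bryan \cite{bryan}, and 10/8-type inequalities were applied to topologically slice knots in \cite{donald-vafaee, KMT}. The idea of passing from a characteristic disk to an even cable, and then to a cover of degree $2^i$, appears in work on cables of the figure-eight knot \cite{ACMPS, KPT, hakamada}.

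One may also ask which values $g_4$ takes on $\T_n$. The proof of Proposition \ref{prop1} proceeds in small steps, and this allows us to give a complete answer.

\begin{thm}
\label{thm2}
For any $g \in \Z_{\geq 0}$, there exists a knot $K$ in $\T_\infty$ with Alexander polynomial one and $g_4(K) = g$. Moreover, $K$ can be chosen to bound null-homologous disks in both punctured $\CP$ and punctured $\CPb$ whose complements have fundamental group $\Z$.
\end{thm}

\section{Preliminaries}

This section contains a criterion for $K(L)$ to lie in $\T_\infty$, the definition and properties of $\theta_i$, and the facts on delta moves that we need. All manifolds and surfaces are smooth and oriented.

\subsection{Brunnian links and the bipolar filtration}

Following \cite{CHH}, a knot is {\it $n$-positive} if it bounds a disk $D$ in a compact, simply connected, positive definite 4-manifold $V$ with $\partial V = S^3$, and $H_2(V)$ has a basis represented by disjoint closed connected surfaces in $V \setminus D$ whose fundamental groups map into the $n$-th derived subgroup of $\pi_1(V \setminus D)$. One defines {\it $n$-negative} knots in the same way, with $V$ negative definite. A knot is {\it $n$-bipolar} if it has both properties. The topologically slice $n$-bipolar knots form the subgroup $\T_n$.

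Let $L = U \cup A \cup B$ be a Brunnian link. The infinite cyclic cover of $S^3 \setminus U$ is $\mathbb{R}^3$; let $t$ be its positive generating deck transformation. Choose lifts $\widetilde{A}$ and $\widetilde{B}$ of $A$ and $B$, and set
$$
\Lambda(L) := \sum_{k \in \Z} \lk(t^k\widetilde{A}, \widetilde{B})\, t^k \in \Z[t^{\pm 1}].
$$
Changing the lifts multiplies $\Lambda(L)$ by a power of $t$. We call $L$ {\it admissible} if $\Lambda(L) = 0$.

\begin{lem}
\label{lem alex}
A Brunnian link $L$ is admissible if and only if $K(L)$ has Alexander polynomial one. If $L$ is admissible and $r>0$, then $K(L)_{r,1} = K(L')$ for an admissible link $L'$.
\end{lem}

\begin{proof}
Since $U \cup A$ is trivial, the lifts of $A$ are mutually unlinked and inherit the framing $+1$. Likewise, the lifts of $B$ are mutually unlinked and inherit the framing $-1$. Surgery on all these lifts gives the infinite cyclic cover of $S^3 \setminus K(L)$. Hence the Alexander module of $K(L)$ is presented by
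$$
\begin{pmatrix} 1 & \Lambda(t) \\ \Lambda(t^{-1}) & -1 \end{pmatrix},
\qquad \Lambda = \Lambda(L),
$$
and the Alexander polynomial is $1 + \Lambda(t)\Lambda(t^{-1})$. Its constant term is one plus the sum of the squares of the coefficients of $\Lambda$. So it is a unit exactly when $\Lambda = 0$.

Let $L'$ be obtained from $L$ by replacing $U$ with its $(r,1)$-cable. Then $L'$ is Brunnian. The surgeries preserve the Seifert framing of $U$, so $K(L') = K(L)_{r,1}$. This knot has Alexander polynomial $\Delta_{K(L)}(t^r) = 1$.
\end{proof}

\begin{lem}
\label{lem bipolar}
If $L$ is admissible, then $K(L)$ lies in $\T_\infty$. Furthermore, $K(L)$ bounds null-homologous disks in punctured $\CP$ and in punctured $\CPb$ whose complements have fundamental group $\Z$.
\end{lem}

\begin{proof}
Knots with Alexander polynomial one are topologically slice \cite{freedman-quinn}, so $K(L)$ lies in $\T$.

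Perform the surgery on $B$ only. The result is $S^3$, in which $U$ and $A$ are still unknots with linking number zero, and $A$ still has framing $+1$. Regard this sphere as $\partial B^4$ and attach a 2-handle along $A$. We obtain a punctured $\CP$, say $V$, in which $K(L)$ bounds the standard disk $D \subset B^4$ for the unknot $U$. The exterior $Z$ of $D$ is $S^1 \times B^3$ with a 2-handle attached along a null-homotopic curve. Thus $\pi_1(Z) \cong \Z$.

The core of the handle and a generically immersed disk in $S^1 \times B^3$ form an immersed sphere $S \subset Z$ which generates $H_2(V)$. In particular, $D$ is null-homologous. Let $\widetilde{S}$ be a lift of $S$ to the universal cover of $Z$. For $k \neq 0$, the intersection number $\widetilde{S} \cdot t^k\widetilde{S}$ is the linking number of $\widetilde{A}$ and $t^k\widetilde{A}$ after surgery on the lifts of $B$. It is zero before that surgery, and it does not change because $\Lambda(L) = 0$. By adding local kinks, we may assume that the signed number of self-intersections of $\widetilde{S}$ is zero as well.

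The double points of $S$ can therefore be paired so that the two points of a pair have opposite signs and lift to intersections of $\widetilde{S}$ with the same $t^k\widetilde{S}$, where $k \geq 0$. For each pair, remove small disks about the two points from the sheets in $\widetilde{S}$, and insert a tube which follows an arc in $t^k\widetilde{S}$. We take the arcs to be disjoint in the domain of $S$ and to avoid the other double points. Downstairs, this produces an embedded connected surface in $Z$ which is homologous to $S$ and lifts to the universal cover. Its fundamental group maps trivially to $\pi_1(Z)$, so $K(L)$ is $n$-positive for every $n$.

Exchanging the roles of $A$ and $B$ proves the negative half of the statement.
\end{proof}

\subsection{The 10/8-theorem and $\theta_i$-invariants}

Our only input from gauge theory is the following weak form of the 10/8-theorem. (The definite case is due to Donaldson \cite{donaldson}.)

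\begin{thm}[Furuta, \cite{furuta}]
\label{thm furuta}
Every closed spin 4-manifold $X$ satisfies $b^+(X) + \sigma(X)/8 \geq 0$.
\end{thm}

The next lemma is a standard consequence (compare \cite{rokhlin, kotschick-matic, bryan}). We include the proof for the reader's convenience.

\begin{lem}
\label{lem closed}
Let $X$ be a closed simply connected 4-manifold, and $x \in H_2(X)$ a characteristic class with $x \cdot x = 0$. If $q = 2^i$ with $i \geq 1$, and $F \subset X$ is a closed connected surface representing $qx$, then
$$
b^+(X) + \sigma(X)/8 + g(F) \geq 0.
$$
\end{lem}

\begin{proof}
Let $\pi \colon E \to X$ be the complex line bundle with $c_1(E)$ dual to $x$, and let $s$ be a transverse section of $E^{\otimes q}$ with zero set $F$. Then $\widetilde{X} = \{ v \in E \mid v^{\otimes q} = s(\pi(v)) \}$ is a $q$-fold cyclic cover of $X$ branched along $F$. We have $T\widetilde{X} \oplus \pi^*E^{\otimes q} \cong \pi^*(TX \oplus E)$. Since $q$ is even and $x$ is characteristic, it follows that $w_2(\widetilde{X}) = 0$.

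The cover is a tower of double covers $X'' \to X'$, each branched along a copy of $F$. With $\Z/2$ coefficients there is an exact transfer sequence
$$
H_1(X', F) \to H_1(X'') \to H_1(X').
$$
As $F$ is connected, induction gives $H_1(\widetilde{X}; \Z/2) = 0$. Comparing Euler characteristics, we find $b_2(\widetilde{X}) = q\,b_2(X) + 2(q-1)g(F)$. The signature formula for cyclic branched covers gives
$$
\sigma(\widetilde{X}) = q\,\sigma(X) - \frac{q^2-1}{3q}\, F \cdot F = q\,\sigma(X).
$$
Hence $b^+(\widetilde{X}) = q\,b^+(X) + (q-1)g(F)$. Now apply Theorem \ref{thm furuta} to $\widetilde{X}$ and divide by $q$.
\end{proof}

If $V$ is a compact 4-manifold with boundary $S^3$, we identify $H_2(V, \partial V)$ with $H_2(V)$. For a knot $K$ and $i \geq 1$, we define
$$
\theta_i(K) := \inf \big\{ b^+(V) + \sigma(V)/8 + g(F) \big\}.
$$
Here $V$ runs over compact simply connected 4-manifolds with boundary $S^3$, and $F \subset V$ runs over connected surfaces bounded by $K$ such that $[F] = 2^i x$ for a characteristic class $x$ with $x \cdot x = 0$.

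\begin{lem}
\label{lem theta}
The number $\theta_i(K)$ is finite and depends only on the concordance class of $K$. For any knots $K$ and $J$, we have
$$
\theta_i(K + J) \leq \theta_i(K) + \theta_i(J)
\quad \text{and} \quad
-\theta_i(K) \leq \theta_i(-K) \leq g_4(K).
$$
\end{lem}

\begin{proof}
Taking $V = B^4$ gives $\theta_i(\pm K) \leq g_4(K)$. Given pairs $(V,F)$ for $K$ and for $-K$, form their boundary connected sum and cap it off with $B^4$ and a slice disk for $K - K$. Lemma \ref{lem closed} applies to the result. This shows that the infima are finite and that $\theta_i(K) + \theta_i(-K) \geq 0$. Subadditivity follows by taking boundary connected sums, and concordance invariance by attaching a concordance to $F$.
\end{proof}

\subsection{Some cabling inequalities for $\theta_i$-invariants}

Suppose that $K$ bounds a disk $D \subset V$ with $[D] \cdot [D] = 0$. The normal framing of $D$ then restricts to the Seifert framing of $K$. Joining $r$ parallel copies of $D$ by $r-1$ half-twisted bands, we see that
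\begin{equation}
\label{cable disk}
K_{r,1} \text{ bounds a disk in } V \text{ in the class } r[D].
\end{equation}
We apply this observation twice.

\begin{lem}
\label{lem small}
For any knot $K$ and any $j > i \geq 1$, we have $\theta_i(\pm K_{2^j,1}) \leq 1$.
\end{lem}

\begin{proof}
Attach a $0$-framed 2-handle to $B^4$ along $-K$ and take the double. This closed manifold is simply connected and has the intersection form of $S^2 \times S^2$. Let $V$ be the complement of the interior of the original $B^4$. The core of the handle is a disk $D \subset V$ bounded by $K$ with $[D] \cdot [D] = 0$. By (\ref{cable disk}), the knot $K_{2^j,1}$ bounds a disk in the class $2^i x$, where $x = 2^{j-i}[D]$. The class $x$ is characteristic, since it is divisible by two and the form of $V$ is even. Finally, $b^+(\pm V) = 1$ and $\sigma(V) = 0$, so $V$ and $-V$ give the two inequalities.
\end{proof}

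\begin{lem}
\label{lem large}
Let $p \geq 3$ be odd, and suppose that the torus knot $T_{p,1-p}$ is a fusion of a Brunnian link $L$. Then for any $i \geq 1$, we have
$$
\theta_i\big(K(L)_{2^i,1}\big) \leq 2 - \frac{p^2-1}{8}.
$$
\end{lem}

\begin{proof}
View the unknot $T_{p,1}$ as a closed $p$-braid, and attach a $(+1)$-framed 2-handle to $B^4$ along the braid axis. The result $V_0$ is a punctured $\CP$, and in $\partial V_0 \cong S^3$ the unknot has become $T_{p,1-p}$. Thus $T_{p,1-p}$ bounds a disk in $V_0$ which represents $p$ times a generator.

Undoing the fusion in a collar of $\partial V_0$ extends this disk to a connected planar surface bounded by $L = U \cup A \cup B$. Attach 2-handles along $A$ and $B$ with framings $+1$ and $-1$, and cap off $A$ and $B$ with their cores. We obtain a disk $D_1$ bounded by $K(L)$ in a simply connected manifold $V_1$ with intersection form $\langle 1 \rangle \oplus \langle 1 \rangle \oplus \langle -1 \rangle$. All linking numbers of $L$ vanish, so $[D_1] = (p, \pm 1, \pm 1)$. This class is characteristic and has square $p^2$.

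Blow up $p^2$ interior points of $D_1$. In $V = V_1 \# p^2\CPb$, the proper transform $D$ is a disk whose class is characteristic and has square zero. We have $b^+(V) = 2$ and $\sigma(V) = 1 - p^2$, so the lemma follows from (\ref{cable disk}).
\end{proof}

\subsection{Delta moves}

A {\it tripod} for an oriented link $L$ is an oriented disk $Y \subset S^3$ consisting of a central disk and three bands, called {\it legs}. We require that $Y$ meets $L$ exactly in the far ends of the legs, called {\it feet}, and that the orientations of $L$ and $\partial Y$ agree there. Place the Borromean rings at the center of $Y$, in their usual position with threefold symmetry, and join them to $L$ along the legs. We denote the resulting link by $L^Y$.

The operation $L \mapsto L^Y$ is the {\it delta move}, or equivalently surgery along a simple Y-clasper. Our convention on orientations loses nothing, because every oriented version of the delta move is realized by one move of a fixed version \cite{murakami-nakanishi}. We use the following standard facts. See \cite{matveev, murakami-nakanishi} for the first and \cite{habiro, conant-teichner} for the others.

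\begin{enumerate}
\item[(D1)] Every knot is obtained from the unknot by finitely many delta moves, and each move changes the Arf invariant.
\item[(D2)] The move takes place in a neighborhood of $Y$, which meets $L$ in three strands. It has no effect once any one of these strands is deleted. It can be undone by a delta move with one foot on each of the same strands.
\item[(D3)] Choose any leg $e$. Up to isotopy, $L^Y$ is obtained from $L$ by band-summing the strand at the foot of $e$, along $e$, with the boundary of a standard once-punctured torus $S_e \subset S^3 \setminus L$. The surface $S_e$ consists of a disk at the center of $Y$ and two bands. Each band runs out along one of the other two legs, goes once around the strand at its foot, and returns. In particular, $\partial S_e$ represents the commutator of the meridians of these two strands.
\end{enumerate}

Now let $L = U \cup A \cup B$ be Brunnian, with lifts $\widetilde{A}$ and $\widetilde{B}$ fixed, and let $Y$ be a tripod with one foot on each component. Define $k(Y) \in \Z$ by requiring that a path in $Y \setminus U$ from $B$ to $A$ lifts to a path from $\widetilde{B}$ to $t^{k(Y)}\widetilde{A}$.

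\begin{lem}
\label{lem delta}
The link $L^Y$ is Brunnian, and for the induced lifts we have
$$
\Lambda(L^Y) = \Lambda(L) + \varepsilon\, t^{k(Y)+c}\,(t-1).
$$
Here $\varepsilon = \pm 1$ and $c \in \Z$ depend only on the cyclic order in which $U$, $A$ and $B$ appear on $\partial Y$, and the two cyclic orders give opposite signs $\varepsilon$.
\end{lem}

\begin{proof}
The first claim follows from (D2). For the second, apply (D3) to the leg ending on $B$. Then $U \cup A$ is unchanged, and $B$ is multiplied by the commutator $[\mu_U, \mu_A]^{\varepsilon}$ of the positive meridians based along $Y$, up to a conjugation fixed by the local model. Exchanging the roles of the other two legs inverts this commutator.

The lift of $\mu_U \mu_A \mu_U^{-1} \mu_A^{-1}$ starting on $\widetilde{B}$ has linking number $+1$ with $t^{k(Y)+1}\widetilde{A}$, linking number $-1$ with $t^{k(Y)}\widetilde{A}$, and linking number zero with all other lifts of $A$. The conjugation multiplies this contribution by a fixed power of $t$.
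\end{proof}

\section{Proof of the main theorems}

We begin with Proposition \ref{prop1} and deduce Theorem \ref{thm1} from it.

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $T$ be a knot with Arf invariant zero. By (D1), there are knots $R_0, R_1, \ldots, R_{2m}$ such that $R_0$ is the unknot, $R_{2m} = T$, and $R_{j+1}$ is obtained from $R_j$ by a delta move. We construct Brunnian links $L_0, \ldots, L_{2m}$ with the following properties.
\begin{enumerate}
\item[(a)] $R_j$ is a fusion of $L_j$ along one band joining $U$ to $A$ and one band joining $U$ to $B$.
\item[(b)] $L_{j+1} = L_j^{Y}$ for a tripod $Y$ with one foot on each component.
\item[(c)] $\Lambda(L_j) = 0$ for even $j$, and $\Lambda(L_j)$ has the form $\pm t^k(t-1)$ for odd $j$.
\end{enumerate}
By Lemma \ref{lem alex}, the link $L = L_{2m}$ then proves the proposition.

Let $L_0$ be the trivial link, and suppose that $L_j$ has been constructed. By (a), we recover $L_j$ from $R_j$ by surgery along two narrow bands. Their cores are disjoint arcs $c_A$ and $c_B$ with endpoints on $R_j$. The two strands of $L_j$ parallel to $c_A$ belong to $U$ and to $A$. The four endpoints cut $R_j$ into four arcs, which belong, in cyclic order, to
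$$
U, \quad A, \quad U, \quad B.
$$

Let $Y$ be a tripod for $R_j$ with $R_j^Y = R_{j+1}$. We are free to move $Y$ by any ambient isotopy preserving $R_j$, while leaving $c_A$ and $c_B$ where they are, since this does not affect the knot type of $R_j^Y$. Let $f_1, f_2, f_3$ be the feet of $Y$ in their cyclic order along $R_j$. By sliding along $R_j$, we can place $(f_1,f_2,f_3)$ on arcs belonging to $(U,A,B)$. Since $U$ occurs twice in the list above, we can also place them on arcs belonging to $(A,U,B)$.

In either case, we make $Y$ narrow and disjoint from $c_A \cup c_B$ by general position. Then $Y$ is also a tripod for $L_j$, with one foot on each component. The delta move takes place away from the two bands, so $R_{j+1}$ is a fusion of $L_j^Y$ along the same bands. Thus $L_{j+1} := L_j^Y$ is a Brunnian link satisfying (a) and (b).

It remains to arrange (c). The two placements of the feet give opposite cyclic orders of $U$, $A$ and $B$ on $\partial Y$. Hence we can prescribe the sign $\varepsilon$ in Lemma \ref{lem delta}. Next, push the leg which ends on $A$ across the arc $c_A$. This is an isotopy in the complement of $R_j$, and it adds to the leg a small loop around $c_A$, with either orientation as we wish. That loop has linking number $\pm 1$ with $U$, so $k(Y)$ changes by $\pm 1$. Repeating this, we can prescribe $k(Y)$ as well.

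Consequently, $\Lambda(L_{j+1}) - \Lambda(L_j)$ can be made equal to any given polynomial of the form $\pm t^k(t-1)$. For even $j$ we make any choice, and for odd $j$ we choose $-\Lambda(L_j)$.
\end{proof}

The Arf invariant of $T_{p,1-p}$ is $(p^2-1)((p-1)^2-1)/24$ modulo $2$, which vanishes if $p \equiv 1 \pmod 8$. For each such $p>1$, we fix a link $L$ constructed as above for $T = T_{p,1-p}$, and write
$$
J_p := K(L), \qquad N(p) := \frac{p^2-1}{8} - 2 .
$$

\begin{proof}[Proof of Theorem \ref{thm1}]
We define the knots inductively. Given $K_1, \ldots, K_{i-1}$, put
$$
C_i := \max\{1, g_4(K_1), \ldots, g_4(K_{i-1})\}.
$$
Choose $p_i \equiv 1 \pmod 8$ so large that $N(p_i) \geq 2^i(C_i + g)$, and set
$$
K_i := (J_{p_i})_{2^i,1}.
$$
By Lemma \ref{lem alex} and Lemma \ref{lem bipolar}, the knot $K_i$ has Alexander polynomial one and lies in $\T_\infty$. We have
\begin{equation}
\label{estimates}
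\theta_i(K_i) \leq -2^i(C_i + g)
\quad \text{and} \quad
\theta_i(\pm K_j) \leq C_i \ \text{ for } j \neq i .
\end{equation}
Indeed, the first inequality is Lemma \ref{lem large}. The second follows from Lemma \ref{lem theta} if $j<i$, and from Lemma \ref{lem small} if $j>i$.

Let $K = \sum_j a_jK_j$ and $a = \sum_j |a_j|$, and assume that $a>0$. Choose an index $i$ for which $2^i|a_i|$ is largest. Then
$$
a \leq \sum_{j \geq 1} 2^{i-j}|a_i| = 2^i|a_i| .
$$
Since $g_4(K) = g_4(-K)$, we may assume that $a_i > 0$. Subadditivity and (\ref{estimates}) give
\begin{equation}
\label{final}
\theta_i(K) \leq -2^i a_i(C_i + g) + C_i\,a \leq -(C_i+g)\,a + C_i\,a = -g\,a .
\end{equation}
By Lemma \ref{lem theta}, we conclude that $g_4(K) \geq -\theta_i(K) \geq g\,a$.
\end{proof}

\begin{remark}
The same estimate applies in spin 4-manifolds. Suppose that $K = \sum_j a_jK_j$ bounds a connected null-homologous surface of genus $h$ in a compact simply connected spin 4-manifold $V$ with boundary $S^3$. Take $x=0$ in the definition of $\theta_i$. Since Theorem \ref{thm furuta} gives $\sigma(\pm V)/8 \leq b^-(\pm V)$, we have $\theta_i(\pm K) \leq b_2(V) + h$. Lemma \ref{lem theta} and (\ref{final}) now yield
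$$
b_2(V) + h \geq g \sum_j |a_j| .
$$
Thus each $K_i$ bounds a null-homologous disk in punctured $\CP$ and in punctured $\CPb$, but in no simply connected spin 4-manifold with $b_2 < g$.
\end{remark}

To prove Theorem \ref{thm2}, we need to interpolate between the links $L_{2j}$ and $L_{2j+2}$ of the proof of Proposition \ref{prop1} without leaving the class of admissible links.

\begin{lem}
\label{lem path}
Let $M = U \cup A \cup B$ be a Brunnian link, and let $Y$ and $Y'$ be tripods for $M$, each with one foot on each component. Suppose that $M^Y$ and $M^{Y'}$ are admissible. Then there are admissible links $M_0 = M^Y$, $M_1$, $M_2$, $M_3 = M^{Y'}$ such that
$$
|g_4(K(M_{s+1})) - g_4(K(M_s))| \leq 1 \qquad (s = 0,1,2).
$$
\end{lem}

\begin{proof}
Both moves change $\Lambda(M)$ by $-\Lambda(M)$. By Lemma \ref{lem delta}, the components appear in the same cyclic order on $\partial Y$ and on $\partial Y'$, and $k(Y) = k(Y')$. We may therefore move $Y'$, by an isotopy fixing $M$, so that the two oriented central disks coincide and legs ending on the same component start at the same place.

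The two legs ending on $A$, together with an arc of $A$, form a loop. Dragging the center of $Y'$ once around a meridian of $U$ changes the linking number of this loop with $U$ by $\pm 1$, so we may assume that this linking number is zero. Since $k(Y) = k(Y')$, the same then holds for the two legs ending on $B$. By general position, we may also assume that legs ending on different components are disjoint.

Now replace the legs of $Y$ with those of $Y'$ one at a time. This gives tripods $Y_0 = Y$, $Y_1$, $Y_2$, $Y_3 = Y'$, all with the same cyclic order and the same value of $k$. By Lemma \ref{lem delta}, the links $M_s := M^{Y_s}$ are admissible.

We describe $M_s$ and $M_{s+1}$ by applying (D3) to the leg $e$ which ends on $U$. In this description, both links contain the same sublink $A \cup B$, and the remaining component is a band sum of $U$ with $\partial S_e$. If $Y_s$ and $Y_{s+1}$ differ in the leg $e$, cut the band joining $U$ to $\partial S_e$. Otherwise, cut the band of $S_e$ which follows the leg in which they differ. In either case this is one oriented band move in $S^3 \setminus (A \cup B)$. After the two halves of the cut band are retracted, $M_s$ and $M_{s+1}$ give the same link.

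Hence the components of $M_s$ and $M_{s+1}$ that come from $U$ are joined by a cobordism of genus one in $(S^3 \setminus (A \cup B)) \times [0,1]$. It survives the surgeries on $A$ and $B$, and becomes a cobordism of genus one between $K(M_s)$ and $K(M_{s+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Joining two parallel copies of a surface in $B^4$ by a band shows that $g_4(J_{2,1}) \leq 2g_4(J)$ for any knot $J$. Hence Lemma \ref{lem theta} and Lemma \ref{lem large} give $g_4(J_p) \geq N(p)/2$. Fix $p \equiv 1 \pmod 8$ with $N(p) \geq 2g$, and let $L_0, \ldots, L_{2m}$ be the links used to construct $J_p$.

By (b) and (D2), both $L_{2j}$ and $L_{2j+2}$ are obtained from $L_{2j+1}$ by a delta move with one foot on each component. By (c), both are admissible. Applying Lemma \ref{lem path} for each $j$, we obtain a sequence of admissible links from $L_0$ to $L_{2m}$ along which $g_4(K(\,\cdot\,))$ changes by at most one at each step.

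The first knot $K(L_0)$ is the unknot, and the last knot $K(L_{2m}) = J_p$ has 4-genus at least $g$. Therefore $g_4(K(L)) = g$ for some admissible link $L$ in the sequence. By Lemma \ref{lem alex} and Lemma \ref{lem bipolar}, the knot $K(L)$ has all the required properties.
\end{proof}

\end{document}
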